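\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bn}{\mathbf n}\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}\newcommand{\bk}{\mathbf k}\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf 0}\newcommand{\bo}{\mathbf 1}\newcommand{\be}{\mathbf e}
\newcommand{\cP}{\mathcal P}\newcommand{\cF}{\mathcal F}\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}

\begin{document}

\title{On the law of the iterated logarithm for stationary random fields under projective criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
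\maketitle

\begin{abstract}
We prove the exact law of the iterated logarithm (LIL), and its functional form, for stationary ortho-martingales in every dimension $d$ and for regular fields satisfying Hannan's condition. The normalization is $\prod_i(2n_i\log\log n_i)^{1/2}$, and the constant is the asymptotic operator norm of the array of martingale differences. Second moments suffice on cubes, and moments of order $L^2\log^{d-1}L$ suffice on rectangles. We also show that for $d\ge2$ the classical LIL can fail for bounded ortho-martingale differences built from independent variables, although they satisfy the quenched central limit theorem with a Gaussian limit. The classical law is restored by an iterated logarithmic rate of approximation by finite range fields, whose critical exponent we determine.
\end{abstract}

\section{Introduction}

For a stationary ergodic sequence of square integrable martingale differences, the variance governs the central limit theorem (CLT), the CLT started from a fixed past, and the LIL of Stout (1970). All three extend to the projective condition of Hannan (1973). The quenched invariance principle, which needs a random centering, is due to Cuny and Voln\'y (2013). The LIL and the almost sure invariance principle are due to Cuny (2015).

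For fields indexed by $Z^d$, martingales are replaced by ortho-martingales with respect to commuting filtrations. Their limit laws are Gaussian when one coordinate shift is ergodic (Voln\'y, 2015), and can be non-Gaussian otherwise (Voln\'y, 2019; Giraudo, Lesigne and Voln\'y, 2024). The multi-indexed Hannan condition was studied by Voln\'y and Wang (2014). Peligrad and Voln\'y (2020) proved a quenched CLT for ortho-martingales, in $L^2$ on cubes and in $L^2\log^{d-1}L$ on rectangles. Zhang, Reding and Peligrad (2020) carried it to Hannan's condition in the same two spaces, and Reding and Zhang (2021) added functional versions.

These theorems describe the law of the sums given a typical past. Much less is known about their size along a typical trajectory. Exact constants are available for independent fields (Wichura, 1973) and for degenerate $U$-statistics of independent variables (Dehling, 1989; Arcones and Gin\'e, 1995). For general ortho-martingales, the closest result we know is the bounded LIL of Giraudo (2021). It says that the sums are $O(\prod_i(n_i\log\log n_i)^{1/2})$ under a moment of order $L^2\log^{2(d-1)}L$, and it extends to projective conditions, but it does not identify the upper limit. Giraudo (2022) obtained a bounded LIL with a single factor $\log\log$ for functions of independent variables, under polynomial rates of approximation by finite range fields.

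In this paper we identify the upper limit, under the two Hannan conditions used for the quenched CLT. For $d\geq2$ it is not determined by the variance. In dimension two it is given by the largest singular value of the matrix of martingale differences, suitably normalized. It vanishes when one shift is ergodic, and one might then expect the classical LIL that goes with the Gaussian limit. We show that this expectation is false, even for bounded functions of independent variables, and we give a sufficient condition with the optimal exponent.

There are two main ingredients. The first is a pointwise bound for the squared sums by ergodic averages of one integrable function. As in Giraudo (2021), we use a self-normalized exponential inequality one direction at a time; combining it with the good-$\lambda$ method of Burkholder (1973) avoids any loss of integrability. The second is a decomposition of the field, on a larger probability space, into products of one-dimensional martingale differences and a negligible remainder. It combines Furstenberg's correspondence principle with an energy decrement, in the spirit of Frieze and Kannan (1999) and of the extensions of Host (2009) and Austin (2010). The relevance of factors of product type to the CLT was shown by Giraudo, Lesigne and Voln\'y (2024).

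Section 2 states the results and Section 3 proves the general LIL. Section 4 deals with independent innovations, Section 5 with the functional form, and Section 6 with examples. The published results used in the proofs are stated in the Appendix.

\section{Preliminaries and Results}

Let $T_1,\dots,T_d$ be commuting invertible measure preserving maps of $(\Omega,\mathcal K,P)$. Write $T^{\bu}=T_1^{u_1}\cdots T_d^{u_d}$, $U^{\bu}Y=Y\circ T^{\bu}$ and $U_iY=Y\circ T_i$. Let $\cF_{\bu}=T^{-\bu}\cF_{\bz}$ be sigma fields which increase with each coordinate, and let $E_{\bu}=E(\cdot|\cF_{\bu})$. The filtration is \emph{commuting} if $E_{\bu}E_{\bv}=E_{\bu\wedge\bv}$. In that case
\[
\cP_{\bu}=\sum_{\be\in\{0,1\}^d}(-1)^{e_1+\dots+e_d}E_{\bu-\be}
\]
are mutually orthogonal projections. A function $Y$ with $\cP_{\bz}Y=Y$ is an \emph{ortho-martingale difference}. We study the field $X_{\bu}=U^{\bu}X$ under the following standing assumption.

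\medskip
\noindent\textbf{Condition A.} The action of $Z^d$ is ergodic, the filtration is commuting, and $X$ is regular, that is, $X=\sum_{\bu\in Z^d}\cP_{\bu}X$ in $L^2$.
\medskip

No single $T_i$ is required to be ergodic. Put $|\bn|=n_1\cdots n_d$, $\ell(x)=\log\log(x\vee e^e)$ and
\[
S_{\bn}(Y)=\sum_{\bo\le\bu\le\bn}U^{\bu}Y,\qquad S^*_{\bn}(Y)=\max_{\bo\le\bu\le\bn}|S_{\bu}(Y)|,\qquad b_{\bn}=\prod_{i=1}^d(2n_i\ell(n_i))^{1/2}.
\]
The notation $\bn\to\infty$ means $\min_in_i\to\infty$. A scalar index $n$ stands for $(n,\dots,n)$. The letters $c,C$ denote positive constants that may change from line to line.

For $Y\in L^2$ define the random variable
\begin{equation}\label{taun}
\tau_{\bn}(Y)=|\bn|^{-1/2}\max\Big\{\sum_{\bo\le\bu\le\bn}a_1(u_1)\cdots a_d(u_d)\,U^{\bu}Y:\ a_i\in R^{n_i},\ \|a_i\|\le1\Big\},
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. If the rectangle is cut in two along one coordinate, the Cauchy--Schwarz inequality bounds the square of the maximum by the sum of the two corresponding squares. Hence $|\bn|E\tau_{\bn}^2(Y)$ is subadditive in each $n_i$, and we may set
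\begin{equation}\label{tau}
\tau(Y)=\lim_{\bn\to\infty}\|\tau_{\bn}(Y)\|_2=\inf_{\bn}\|\tau_{\bn}(Y)\|_2 .
\end{equation}
This is a seminorm which depends only on the law of the field $(U^{\bu}Y)$. It satisfies $\tau(Y)\le\|Y\|_2$, with equality when $d=1$.

\begin{theorem}\label{cubes}
Assume Condition A and
\begin{equation}\label{H2}
\sum_{\bu\in Z^d}\|\cP_{\bz}X_{\bu}\|_2<\infty .
\end{equation}
Let $D=\sum_{\bu}\cP_{\bz}X_{\bu}$. Then, for both choices of sign,
\[
\limsup_{n\to\infty}\frac{\pm S_n(X)}{(2n\log\log n)^{d/2}}=d^{-d/2}\,\tau(D)\quad\text{a.s.}
\]
\end{theorem}

For rectangles we use the Luxemburg norm $\|\cdot\|_\varphi$ of $\varphi(x)=x^2\log^{d-1}(1+|x|)$.

\begin{theorem}\label{rect}
Assume Condition A and
\begin{equation}\label{Hphi}
\sum_{\bu\in Z^d}\|\cP_{\bz}X_{\bu}\|_\varphi<\infty .
\end{equation}
Then, with $D$ as above,
\[
\limsup_{\bn\to\infty}\frac{\pm S_{\bn}(X)}{\prod_{i=1}^d(2n_i\log\log n_i)^{1/2}}=\tau(D)\quad\text{a.s.}
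\]
\end{theorem}

If $X$ is itself an ortho-martingale difference, then $D=X$ and the hypotheses reduce to $EX^2<\infty$ and $E\varphi(X)<\infty$. Being almost sure statements, both theorems hold under $P(\cdot|\cF_{\bz})(\omega)$ for almost every $\omega$, without random centering.

\begin{remark}
The power of the logarithm in $\varphi$ cannot be lowered. For fixed $N$ and large $x$, at least $c\,x(\log x)^{d-1}/\ell(x)^d$ indices $\bn\ge N\bo$ satisfy $b_{\bn}^2\le x$. So for an i.i.d.\ field with $E[\varphi(X)/\ell(|X|)^d]=\infty$, the Borel--Cantelli lemma gives $\limsup|X_{\bn}|/b_{\bn}=\infty$, and hence $\limsup|S_{\bn}(X)|/b_{\bn}=\infty$. We do not know whether $\varphi$ can be replaced by $\varphi/\ell^d$ in Theorem \ref{rect}.
\end{remark}

\begin{corollary}\label{erg}
Let $d\ge2$, assume Condition A, and suppose that one of the maps $T_i$ is ergodic. Then $S_n(X)/b_n\to0$ a.s.\ under (\ref{H2}), and $S_{\bn}(X)/b_{\bn}\to0$ a.s.\ under (\ref{Hphi}).
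\end{corollary}

Suppose now that $(\xi_{\bu})$ is an i.i.d.\ field, $T^{\bu}$ is the shift, and $\cF_{\bu}=\sigma(\xi_{\bv}:\bv\le\bu)$. The limit law in the CLT is then $N(0,\|D\|_2^2)$, and the corresponding classical LIL reads
\begin{equation}\label{classical}
\limsup_{n\to\infty}\frac{\pm S_n(X)}{(2n^d\log\log n)^{1/2}}=\|D\|_2\quad\text{a.s.}
\end{equation}
Write $Y^{[L]}=E(Y|\xi_{\bv}:\|\bv\|_\infty\le L)$ and
\[
\|Y\|_{(\gamma)}=\|Y\|_2+\sup_{L\ge1}\ell(L)^\gamma\|Y-Y^{[L]}\|_2 .
\]

\begin{theorem}\label{iid}
In the i.i.d.\ setting, let $X$ be regular. If $\sum_{\bu}\|\cP_{\bz}X_{\bu}\|_{(\gamma)}<\infty$ for some $\gamma>(d-1)/2$, then (\ref{classical}) holds.
\end{theorem}

Neither Corollary \ref{erg} nor the range of $\gamma$ can be improved.

\begin{theorem}\label{counter}
Let $d\ge2$ and let the $\xi_{\bu}$ be i.i.d.\ uniform on $[0,1]$.

(a) For every positive sequence $\varepsilon_n\to0$ there is a bounded ortho-martingale difference $X$ such that
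\[
\limsup_{n\to\infty}\frac{|S_n(X)|}{\varepsilon_n(n\log\log n)^{d/2}}=\infty\quad\text{a.s.}
\]

(b) There is a bounded ortho-martingale difference $X$ with $\|X\|_{((d-1)/2)}<\infty$ for which (\ref{classical}) fails.
\end{theorem}

The fields in Theorem \ref{counter} satisfy the quenched invariance principle of Peligrad and Voln\'y (2020). By part (a), their sums need not admit an approximation by sums of i.i.d.\ Gaussian variables with error $o((n^d\log\log n)^{1/2})$. The almost sure invariance principle under Hannan's condition is therefore special to dimension one.

\section{Proofs}

We shall enlarge the probability space, and the enlargement need not carry a commuting filtration. We therefore work with a weaker notion of martingale difference.

Suppose that for each $i$ we have a filtration $(\cA^i_k)_{k\in Z}$ with $T^{-\bu}\cA^i_k=\cA^i_{k+u_i}$, and let $E^i_k=E(\cdot|\cA^i_k)$. Call $Y\in L^2$ an \emph{$i$-difference} if $E^i_0Y=Y$ and $E^i_{-1}Y=0$. Call it a \emph{difference} if this holds for every $i$. For $j\ne i$ the operator $U_j$ commutes with $E^i_k$, so it preserves the closed subspace of $i$-differences. An ortho-martingale difference is a difference for $\cA^i_k=\bigvee_{u_i\le k}\cF_{\bu}$.

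Two facts about a difference $Y$ will be used repeatedly. First, Theorem \ref{BDG} and Minkowski's inequality, applied in each direction in turn, give
\begin{equation}\label{four}
\Big\|\sum_{\bu\in F}U^{\bu}Y\Big\|_4\le C(\#F)^{1/2}\|Y\|_4\qquad\text{for finite }F\subset Z^d .
\end{equation}
Second, $S_{\bu}(Y)=E^1_{u_1}\cdots E^d_{u_d}S_{\bn}(Y)$ for $\bo\le\bu\le\bn$. Call $\bn$ \emph{dyadic} if every $n_i$ is a power of $2$, and let $\bar\bn$ be the least dyadic index above $\bn$. Then
\begin{equation}\label{doob}
\frac{S^*_{\bn}(Y)}{b_{\bn}}\le C\,\cM\Big(\frac{S_{\bar\bn}(Y)}{b_{\bar\bn}}\Big),\qquad\text{where }\cM f=\sup_{\bu}E^1_{u_1}\cdots E^d_{u_d}|f| .
\end{equation}
By Doob's inequality, used $d$ times, $\cM$ is bounded on $L^p$ for $p>1$.

For an integer $a\ge0$ let $\Phi_a(x)=x\log^a(e+x)$. This function is convex, and $\Phi_a(\lambda x)\le C_a\lambda^2\Phi_a(x)$ for $\lambda\ge1$. We also write $A_{i,m}=m^{-1}\sum_{l=1}^mU_i^l$.

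\begin{lemma}\label{excess}
Let $(M_l)_{0\le l\le m}$ be a square integrable martingale with $M_0=0$. Let $V$ be the sum of its quadratic variation and its predictable quadratic variation at time $m$, and let $M^*=\max_l|M_l|$. For $p\ge1$,
\[
E\Phi_a\big((M_m^2-32pV)_+\big)\le C_ae^{-p}E\Phi_a(M^{*2}).
\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and let $\nu$ be the first $l$ with $|M_l|>\lambda$. On the event $\{|M_m|>2\lambda,\ 8pV\le\lambda^2\}$ all increments are at most $\lambda/2$ in absolute value, so $|M_m-M_\nu|>\lambda/2$. Theorem \ref{BT}, applied conditionally on $\{\nu=l\}$ for each $l$, bounds the probability of this event by $2e^{-p}P(M^*>\lambda)$. With $s=4\lambda^2$ this reads
\[
P(32pV\le s<M_m^2)\le2e^{-p}P(4M^{*2}>s).
\]
Integrate against $d\Phi_a(s)$ and use $\Phi_a((x-y)_+)\le(\Phi_a(x)-\Phi_a(y))_+$.
\end{proof}

The next result does not require ergodicity.

\begin{prop}\label{max}
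For every difference $Y$,
\[
\text{(a)}\ \ \Big\|\sup_n\frac{S^*_n(Y)}{b_n}\Big\|_{3/2}\le C\|Y\|_2,\qquad
\text{(b)}\ \ \Big\|\sup_{\bn}\frac{S^*_{\bn}(Y)}{b_{\bn}}\Big\|_{3/2}\le C\|Y\|_\varphi .
\]
(c) If $Y$ is bounded, the supremum in (b) belongs to $L^2$.
\end{prop}

\begin{proof}
We construct a function $g\ge0$ such that $E\Phi_a(g)\le C_aE\Phi_a(Y^2)$ for every $a$, and
\begin{equation}\label{dom}
\frac{S_{\bn}^2(Y)}{b_{\bn}^2}\le\sum_{I\subset\{1,\dots,d\}}\Big(\prod_{i\in I}A_{i,n_i}\Big)g\qquad\text{for all dyadic }\bn .
\end{equation}
It is enough to treat $n_i=2^{k_i}$ with $k_1\le\dots\le k_d$, and then to add the functions obtained for the $d!$ orderings.

Put $Z_0=Y$ and $Z_q=n_q^{-1/2}\sum_{l=1}^{n_q}U_q^lZ_{q-1}$, so that $Z_d=|\bn|^{-1/2}S_{\bn}(Y)$. The function $Z_{q-1}$ is a $q$-difference. Hence $Z_q$ is the last term of a martingale $M$, for which
\[
V=A_{q,n_q}B_qZ_{q-1}^2,\qquad\text{where }B_qf=f+E^q_{-1}f .
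\]
Theorem \ref{BDG} and Jensen's inequality give $E\Phi_a(M^{*2})\le C_aE\Phi_a(Z_{q-1}^2)$. By induction on $q$, this is at most $C_aE\Phi_a(Y^2)$. Now apply Lemma \ref{excess} with $p=(2d+2)\log(k_q+2)\le C\ell(n_q)$. We get
\begin{equation}\label{step}
Z_q^2\le C\ell(n_q)A_{q,n_q}B_qZ_{q-1}^2+R_{k_1,\dots,k_q},
\end{equation}
where $R_{k_1,\dots,k_q}\ge0$ does not depend on $a$ and
\[
E\Phi_a(R_{k_1,\dots,k_q})\le C_a(k_q+2)^{-2d-2}E\Phi_a(Y^2).
\]

Let $R^{(q)}=\sum_{k_1\le\dots\le k_q}R_{k_1,\dots,k_q}$ and $R^{(0)}=Y^2$. The weights $w=c(k_q+2)^{-d-1}$ have sum $1$ over these indices for a suitable $c$. By convexity,
\[
\Phi_a(R^{(q)})\le\sum w\,\Phi_a(R_{k_1,\dots,k_q}/w)\le C_a\sum w^{-1}\Phi_a(R_{k_1,\dots,k_q}).
\]
Therefore $E\Phi_a(R^{(q)})\le C_aE\Phi_a(Y^2)$.

The operators in (\ref{step}) are positive, and $B_q$ commutes with $A_{i,n_i}$ for $i\ne q$. Iterating (\ref{step}) from $q=d$ down to $q=1$, we obtain
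\[
Z_d^2\le C\prod_{i=1}^d\ell(n_i)\sum_{q=0}^dA_{d,n_d}\cdots A_{q+1,n_{q+1}}B_d\cdots B_{q+1}R^{(q)} .
\]
So (\ref{dom}) holds with $g=C\sum_qB_d\cdots B_{q+1}R^{(q)}$. The moment bound for $g$ follows from Jensen's inequality.

Suppose that $\|Y\|_2=1$ in case (a), or $\|Y\|_\varphi=1$ in case (b). Use (\ref{dom}) and Theorem \ref{ergmax}, with $a=0$ or $a=d-1$ respectively. The supremum of $|S_{\bn}(Y)|/b_{\bn}$ over dyadic cubes, respectively dyadic rectangles, exceeds $t\ge1$ with probability at most $Ct^{-2}$. Its norm in $L^{3/2}$ is thus at most $C$. If $Y$ is bounded, the choice $a=d$ shows that the supremum over dyadic rectangles is in $L^2$. In each case (\ref{doob}) completes the proof.
\end{proof}

For the upper limit, the norm $\|Y\|_2$ can be replaced by the smaller quantity $\tau(Y)$.

\begin{prop}\label{upper}
If the action is ergodic and $Y$ is a bounded difference, then
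\[
\limsup_{\bn\to\infty}S^*_{\bn}(Y)/b_{\bn}\le C\tau(Y)\quad\text{a.s.},
\]
where $C$ depends only on $d$.
\end{prop}

\begin{proof}
Let $\cI$ be the invariant sigma field of the action. Without assuming ergodicity, we prove by induction on $d$ that for every $L\ge1$,
\begin{equation}\label{ind}
\limsup_{\bn\to\infty,\ \bn\text{ dyadic}}S_{\bn}^2(Y)/b_{\bn}^2\le C_d\,E(\tau_L^2(Y)|\cI)\quad\text{a.s.}
\end{equation}
For $d=0$ both sides are read as $Y^2$, with $C_0=1$.

In the induction step we may assume that $n_1\le\dots\le n_d=m$, and we write $\bn=(\bn',m)$. Let $z_{\bn'}=S_{\bn'}(Y)/b_{\bn'}$, formed with $T_1,\dots,T_{d-1}$. By (\ref{step}) with $q=d$,
\[
S^2_{\bn}(Y)/b^2_{\bn}\le C\big(A_{d,m}z_{\bn'}^2+A_{d,m}E^d_{-1}z_{\bn'}^2\big)+R_{\bk},\qquad\sum_{\bk}R_{\bk}<\infty\ \text{ a.s.}
\]
The two averages on the right differ by an average of $m$ martingale differences. By (\ref{four}), its second moment is at most $C\|Y\|_4^4/m$. This is summable over our indices, because at most $(k+1)^{d-1}$ of them have $m=2^k$. It thus suffices to bound $\limsup A_{d,m}z_{\bn'}^2$.

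For a unit vector $x\in R^L$ put $Y^x=L^{-1/2}\sum_{s=1}^Lx_sU_d^sY$. This is a bounded difference for $T_1,\dots,T_{d-1}$. By (\ref{taun}), its $(d-1)$-dimensional quantity $\tau_L(Y^x)$ is pointwise at most the $d$-dimensional quantity $\tau_L(Y)$. If $\mathcal N$ is a finite $1/2$-net of the unit sphere of $R^L$, then
\[
y_{\bn'}:=A_{d,L}z_{\bn'}^2=\sup_{\|x\|=1}\frac{S^2_{\bn'}(Y^x)}{b^2_{\bn'}}\le4\max_{x\in\mathcal N}\frac{S^2_{\bn'}(Y^x)}{b^2_{\bn'}} .
\]
Let $y^{(N)}$ be the supremum of $y_{\bn'}$ over dyadic $\bn'\ge N\bo$. It is integrable by Proposition \ref{max}(c). Let $\cI'$ be the invariant sigma field of $T_1,\dots,T_{d-1}$. The induction hypothesis gives
\[
\lim_Ny^{(N)}\le4C_{d-1}E(\tau_L^2(Y)|\cI').
\]
For $\bn'\ge N\bo$ we have $A_{d,m}z^2_{\bn'}\le m^{-1}\sum_{l=1-L}^{m-1}U_d^ly^{(N)}$. By Birkhoff's theorem, $\limsup A_{d,m}z^2_{\bn'}\le E(y^{(N)}|\cI_d)$, where $\cI_d$ is the invariant sigma field of $T_d$. Let $N\to\infty$. The mean ergodic theorem shows that $E(E(\cdot|\cI')|\cI_d)=E(\cdot|\cI)$, and (\ref{ind}) follows.

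Now let the action be ergodic, and let $f_N$ be the supremum of $|S_{\bn}(Y)|/b_{\bn}$ over dyadic $\bn\ge N\bo$. Put $\theta=C_d^{1/2}\tau(Y)$. By (\ref{ind}), (\ref{tau}) and Proposition \ref{max}(c), $(f_N-\theta)_+\to0$ in $L^2$. By (\ref{doob}),
\[
\sup_{\bn\ge N\bo}S^*_{\bn}(Y)/b_{\bn}\le C\theta+C\cM\big((f_N-\theta)_+\big),
\]
and the last term tends to $0$ in $L^2$.
\end{proof}

We next show that $\tau$ can be made small by subtracting products. Let $\cI_i$ be the invariant sigma field of $T_i$. Let $\cJ_i$ be the sigma field of sets invariant under all $T_j$ with $j\neq i$. If the action is ergodic, then $T_i$ is ergodic on $\cJ_i$, and $\cJ_1,\dots,\cJ_d$ are independent. Indeed, for $h_i\in L^\infty(\cJ_i)$,
\[
E(h_1\cdots h_q)=E(h_1\cdots h_{q-1}A_{q,m}h_q)\longrightarrow E(h_1\cdots h_{q-1})Eh_q\qquad(m\to\infty).
\]

Let $Y$ be a bounded difference for an ergodic action. A \emph{model} for $Y$ is an ergodic $Z^d$-action with a bounded function, again denoted by $Y$, and bounded functions $g_{q,i}$ $(1\le q\le m,\ 1\le i\le d)$ such that:
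\begin{enumerate}
\item[(i)] the field $(U^{\bu}Y)$ has the original law;
\item[(ii)] $g_{q,i}$ is $\cJ_i$-measurable;
\item[(iii)] for each $i$, the functions $Y,g_{1,i},\dots,g_{m,i}$ are $i$-differences for the filtration $\mathcal B^i_k=\sigma(U^{\bu}Y,\,U^{\bu}g_{q,i}:u_i\le k,\ q\le m)$.
\end{enumerate}
These properties depend only on the joint law of the fields. We put $G=\sum_{q\le m}\prod_ig_{q,i}$. The original action is a model with $m=0$ and $G=0$.

\begin{prop}\label{structure}
In every model, $Y$ and $G$ are differences for $\cA^i_k=\mathcal B^i_k\vee\cI_i$. For each $\varepsilon>0$ there is a model with
\[
\tau(Y-G)\le\varepsilon\qquad\text{and}\qquad\|G\|_2\le2\|Y\|_2+\varepsilon .
\]
\end{prop}

\begin{proof}
Let $f$ be an $i$-difference for $\mathcal B^i$, and let $Z\in L^\infty(\mathcal B^i_{-1})$ and $h\in L^\infty(\cI_i)$. The functions $U_i^l(fZ)$ are orthogonal, so
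\[
E(fZh)=E\big(hA_{i,n}(fZ)\big)\longrightarrow0 .
\]
Thus $f$ is an $i$-difference for $\cA^i$. Since $\cJ_j\subset\cI_i$ for $j\ne i$, the first assertion follows.

Choose a model for which $\|Y-G\|_2^2$ exceeds its infimum over all models by less than $\varepsilon^2$. Comparison with $G=0$ gives the bound on $\|G\|_2$. Put $H=Y-G$ and suppose that $\tau(H)>\varepsilon$. We shall construct a model that contradicts this choice.

\emph{Step 1: optimal vectors.} Realize the model canonically, as the shift on the compact space of trajectories of its finitely many bounded fields. Then $H$ is continuous. We have $\tau_n(H)\le\sup|H|$ and $E\tau_n^2(H)\ge\tau(H)^2$. By Fatou's lemma, $\limsup_n\tau_n(H)\ge\tau(H)$ with positive probability. Fix a point $\omega$ in this event whose empirical measures on the cubes $[1,n]^d$ converge to $P$. Pass to a subsequence along which $\lambda_n:=\tau_n(H)(\omega)$ exceeds $\varepsilon$ and tends to some $\lambda>\varepsilon$.

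Take maximizers in (\ref{taun}), rescaled so that $n^{-1}\sum_ka_i(k)^2=1$. Then
\[
\lambda_n=n^{-d}\sum_{\bu\in[1,n]^d}H(T^{\bu}\omega)\prod_ia_i(u_i).
\]
The case of equality in the Cauchy--Schwarz inequality gives
\[
\lambda_na_i(k)=n^{1-d}\sum_{\bu\in[1,n]^d:\,u_i=k}H(T^{\bu}\omega)\prod_{j\ne i}a_j(u_j).
\]
Hence $|a_i(k)|\le K:=\sup|H|/\varepsilon$. Extend each $a_i$ by zero to $Z$.

\emph{Step 2: an extension.} On $\Omega\times([-K,K]^Z)^d$, let the $i$-th generator act by $T_i$ on $\Omega$ and by the shift on the $i$-th sequence, leaving the other sequences fixed. Let $h_i$ be the zeroth coordinate of the $i$-th sequence. It is $\cJ_i$-measurable.

Take a weak limit point of the empirical measures of the orbits of $(\omega,a_1,\dots,a_d)$ over $[1,n]^d$. This measure is invariant, its first marginal is $P$, and it satisfies $E(H\prod h_i)=\lambda$ and $E\prod h_i^2=1$. Consequently $E(H-\lambda\prod h_i)^2=EH^2-\lambda^2$. Since $P$ is ergodic, almost every ergodic component also has marginal $P$. We choose a suitable component and absorb $\lambda$ into $h_1$. This gives an ergodic extension of the model in which
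\begin{equation}\label{decr}
\Big\|H-\prod_ih_i\Big\|_2^2\le\|H\|_2^2-\lambda^2 .
\end{equation}
The extension is again a model. From now on $\cA^i$ and $\cJ_i$ refer to it.

\emph{Step 3: the martingale property.} For $i=1,\dots,d$ in turn, replace $h_i$ by
\[
E\Big(H\prod_{j\ne i}h_j\Big|\cJ_i\Big)\Big/\prod_{j\ne i}Eh_j^2 .
\]
The denominator is positive by (\ref{decr}). By the independence of $\cJ_1,\dots,\cJ_d$, this choice minimizes the left side of (\ref{decr}) over $h_i\in L^2(\cJ_i)$, so (\ref{decr}) is preserved. The new $h_i$ is bounded.

The function $H\prod_{j\ne i}h_j$ is an $i$-difference for $\cA^i$, because $H$ is one and the other factors are $\cI_i$-measurable. Its conditional expectation given $\cJ_i$ is an $L^2$ limit of averages of its shifts in the directions $j\ne i$. The new $h_i$ is therefore an $i$-difference for $\cA^i$.

After these $d$ replacements, set $g_{m+1,i}=h_i$. The functions $Y,g_{1,i},\dots,g_{m+1,i}$ are $i$-differences for $\cA^i$, hence also for the filtration they generate. We have obtained a model in which $\|Y-G\|_2^2$ is lower by at least $\lambda^2>\varepsilon^2$, a contradiction.
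\end{proof}

Given a model, let $\mathbf f_i$ be a vector whose $m_i$ entries form an orthonormal basis of the span of $g_{1,i},\dots,g_{m,i}$. Then $G=\Theta(\mathbf f_1,\dots,\mathbf f_d)$ for a $d$-linear form $\Theta$ on $\prod_iR^{m_i}$. The sum of the squares of its coefficients is $\|G\|_2^2$. Put
\[
\|\Theta\|=\sup\{\Theta(x_1,\dots,x_d):\|x_i\|\le1\text{ for all }i\}.
\]

\begin{lemma}\label{product}
We have $\tau(G)=\|\Theta\|$ and, almost surely,
\[
\limsup_{\bn\to\infty}S_{\bn}(G)/b_{\bn}=\|\Theta\|,\qquad\limsup_{n\to\infty}S_n(G)/b_n=d^{-d/2}\|\Theta\| .
\]
\end{lemma}

\begin{proof}
Define $J_i:R^{n_i}\to R^{m_i}$ by $J_ia=n_i^{-1/2}\sum_ka(k)U_i^k\mathbf f_i$. Then $\tau_{\bn}(G)$ is the maximum of $\Theta(J_1a_1,\dots,J_da_d)$ over the unit balls. By the ergodic theorem, $J_iJ_i^*$ tends to the identity a.s. Hence $\tau_{\bn}(G)\to\|\Theta\|$ a.s.\ and boundedly, which proves the first claim.

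Let $Z_i(n)=\sum_{k=1}^nU_i^k\mathbf f_i$. Then
\begin{equation}\label{multi}
S_{\bn}(G)=\Theta(Z_1(n_1),\dots,Z_d(n_d)).
\end{equation}
The $Z_i$ are independent martingales with stationary ergodic increments of identity covariance. By Theorem \ref{asip}, they can be coupled with independent standard Brownian motions, with errors $o((n\ell(n))^{1/2})$. So the set of limit points of $Z_i(n)/(2n\ell(n))^{1/2}$ is the unit ball. Since the $n_i$ vary freely, this gives the result for rectangles.

For the normalized joint vector $(Z_1(n),\dots,Z_d(n))$, the set of limit points is $\{\sum_i\|x_i\|^2\le1\}$. The maximum of $\prod_i\|x_i\|$ on this set is $d^{-d/2}$, which gives the result for cubes.
\end{proof}

\begin{proof}[Proof of Theorems \ref{cubes} and \ref{rect}]
For the first theorem, restrict $\bn$ to cubes and let $\|\cdot\|$ be the norm of $L^2$. For the second, allow all rectangles and use $\|\cdot\|_\varphi$. Put
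\[
N(Y)=\big\|\sup_{\bn}S^*_{\bn}(Y)/b_{\bn}\big\|_{3/2}.
\]
This functional is shift invariant. By Fatou's lemma, it is countably subadditive along series converging in $L^2$. For an ortho-martingale difference $Y$ of finite norm, Proposition \ref{max} gives $N(Y)\le C\|Y\|$. Such a $Y$ is the limit in norm of the bounded ortho-martingale differences $\cP_{\bz}(Y1_{\{|Y|\le K\}})$.

We first show that
\begin{equation}\label{approx}
S^*_{\bn}(X-D)/b_{\bn}\to0\quad\text{a.s.}
\end{equation}
Let $D_{\bv}=\cP_{\bz}X_{\bv}$. Regularity gives $X-D=\sum_{\bv}(U^{-\bv}D_{\bv}-D_{\bv})$, and $\sum_{\bv}\|D_{\bv}\|<\infty$. By truncation and telescoping, $X-D$ is a limit with respect to $N$ of finite sums of functions $U^{\bw}(U_iY-Y)$, with $Y$ a bounded difference. It suffices to prove (\ref{approx}) for one such function, say $U_dY-Y$. Let $z^*\in L^2$ be the supremum in Proposition \ref{max}(c), formed with $T_1,\dots,T_{d-1}$. Then
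\[
S^*_{\bn}(U_dY-Y)/b_{\bn}\le2n_d^{-1/2}\max_{1\le l\le n_d+1}U_d^lz^*\longrightarrow0\quad\text{a.s.},
\]
and (\ref{approx}) follows.

Next choose bounded ortho-martingale differences $Y_m$ with $\|D-Y_m\|\le2^{-m}$. Then $\tau(Y_m)\to\tau(D)$ and
\begin{equation}\label{trunc}
\sup_{\bn}S^*_{\bn}(D-Y_m)/b_{\bn}\to0\quad\text{a.s. as }m\to\infty .
\end{equation}
It therefore remains to treat a bounded difference $Y$, and we may do so in any model for $Y$. In the model given by Proposition \ref{structure}, Proposition \ref{upper} yields
\[
\limsup_{\bn}S^*_{\bn}(Y-G)/b_{\bn}\le C\varepsilon\quad\text{a.s.}
\]
Also $|\tau(Y)-\tau(G)|\le\varepsilon$. By Lemma \ref{product}, the upper limit of $S_{\bn}(Y)/b_{\bn}$ is a.s.\ within $C\varepsilon$ of the asserted value. Let $\varepsilon\to0$. The other sign follows by considering $-X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{erg}]
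Let $T_d$ be ergodic and take $\bn=(L,\dots,L,m)$. Regard $(U^{\bu}D)_{\bo\le\bu\le\bn}$ as a matrix $Q$ with $L^{d-1}$ rows and $m$ columns. The maximum in (\ref{taun}) is at most the operator norm of $Q$. By the ergodic theorem and orthogonality, $m^{-1}QQ^*$ tends in $L^1$ to $\|D\|_2^2$ times the identity. By (\ref{tau}), $\tau(D)^2\le L^{1-d}\|D\|_2^2$ for every $L$, so $\tau(D)=0$.
\end{proof}

\section{Random fields with independent innovations}

In this section $r_n=(2n^d\ell(n))^{1/2}$ and $N_1(Y)=\|\sup_n|S_n(Y)|/r_n\|_{3/2}$. We say that $Y$ has range $L$ if $Y=Y^{[L]}$. By independence, the operator $Y\mapsto Y^{[L]}$ commutes with $\cP_{\bz}$.

\begin{lemma}\label{range}
If $Y$ is an ortho-martingale difference of range $L$, then
\[
N_1(Y)\le C\ell(L)^{(d-1)/2}\|Y\|_2 .
\]
\end{lemma}

\begin{proof}
As in (\ref{doob}), it is enough to take the supremum over dyadic $n$. Let $B$ be the least power of $2$ with $B\ge L$. For $n<B$ we have $b_n\le C\ell(L)^{(d-1)/2}r_n$, and Proposition \ref{max}(a) applies.

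For $n\ge B$, use the tiles $B\mathbf j+[1,B]^d$ with $\mathbf j\ge\bz$. Split them into $2^d$ classes according to the parities of the coordinates of $\mathbf j$, and enumerate each class by increasing $\max_ij_i$. Within a class, the sums over the tiles are i.i.d., centered, and of variance $B^d\|Y\|_2^2$. The cube $[1,n]^d$ consists of an initial segment of each class, of length at most $(n/B)^d$. Proposition \ref{max}(a) in dimension one therefore bounds the contribution of these $n$ by $C\|Y\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iid}]
Let $L_q=\lceil\exp\exp2^q\rceil$ for $q\ge0$. For an ortho-martingale difference $Y$, Lemma \ref{range} gives
\[
N_1(Y^{[L_{q+1}]}-Y^{[L_q]})\le C2^{-q(\gamma-(d-1)/2)}\|Y\|_{(\gamma)} .
\]
Summing over $q$ yields $N_1(Y)\le C\|Y\|_{(\gamma)}$. When this is finite, we also have $N_1(Y-Y^{[L_q]})\to0$. Truncate $Y^{[L_q]}$ and apply $\cP_{\bz}$. This shows that $Y$ is a limit, both for $N_1$ and in $L^2$, of bounded ortho-martingale differences of finite range.

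For a bounded difference, (\ref{four}) and the Borel--Cantelli lemma show that sums over deterministic sets of $O(n^{d-1})$ sites are $o(n^{d/2})$ a.s. In particular $S_n(U_iY-Y)/r_n\to0$ a.s. The proof of (\ref{approx}), with $N_1$ in place of $N$, now gives $S_n(X-D)/r_n\to0$ a.s. Since $\|D\|_{(\gamma)}<\infty$, it remains to prove (\ref{classical}) for a bounded ortho-martingale difference $Y$ of range $L$.

Use the tiles above with a large $B$. The sums over their cores $B\mathbf j+[L+1,B]^d$ are i.i.d.\ with variance $(B-L)^d\|Y\|_2^2$. The Hartman--Wintner theorem for them remains valid along the subsequence $m^d$. Indeed, by the fourth moment maximal inequality, the oscillation of their partial sums between $m^d$ and $(m+1)^d$ is $o(m^{d/2})$ a.s.

Along $n=mB$, after division by $r_n$, the cores thus contribute the upper limit $(1-L/B)^{d/2}\|Y\|_2$. The remaining parts of the tiles, treated class by class, contribute at most $2^d(dL/B)^{1/2}\|Y\|_2$ in absolute value. Replacing $n$ by a neighbouring multiple of $B$ changes $O(n^{d-1})$ sites, which is negligible. Let $B\to\infty$.
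\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We build fields which look like products up to a prescribed scale. Let $(L_q)$ be an increasing sequence of large integers. From each $\xi_{\bu}$ extract mutually independent variables $\mu^q_{\bu}$ and $\zeta^{q,i}_{\bu}$, for $q\ge1$ and $i\le d$. The $\zeta$'s are symmetric signs, and $\mu^q_{\bu}$ is Bernoulli with mean $L_q^{-d}$. Call $\bw$ a \emph{$q$-marker} if $\mu^q_{\bw}=1$.

Write $\bw(i,k)$ for $\bw$ with its $i$-th coordinate replaced by $k$. If $[-L_q,-1]^d$ contains exactly one $q$-marker $\bw$, set
\[
Y_q=\prod_{i=1}^d\zeta^{q,i}_{\bw(i,0)} .
\]
Otherwise set $Y_q=0$. This function is $\cF_{\bz}$-measurable and has range $L_q$. The variables $\xi_{\bv}$ with $v_i<0$ determine the marker and all factors except the $i$-th, which is conditionally a symmetric sign. So $Y_q$ is an ortho-martingale difference.

Write $L=L_q$. With probability at least $c$, the cube $[-L,L]^d$ contains exactly one $q$-marker $\bw$, and $\bw\in[-L/2,0]^d$. On this event, for $n\le L/2$,
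\[
S_n(Y_q)=\prod_{i=1}^dZ_i(n),\qquad Z_i(n)=\sum_{k=1}^n\zeta^{q,i}_{\bw(i,k)} .
\]
Given the markers, the $Z_i$ are independent simple random walks.

Consider in increasing order the dyadic $n\in[\sqrt L,L/2]$. There are at least $c\log L$ of them. By the standard lower bound for binomial tails, if $\delta=\delta(d)>0$ is small and $L$ is large, then
\[
P\big(Z_i(n)-Z_i(n/2)\ge\delta(n\ell(L))^{1/2}\big)\ge(\log L)^{-1/(2d)} .
\]
Ask that each of the $d$ increments have at least this size and the sign of $Z_i(n/2)$. Given the past, this has probability at least $(\log L)^{-1/2}$, and it implies $|S_n(Y_q)|\ge cb_n$. At least one of these trials succeeds with probability at least $1-\exp(-c\sqrt{\log L})$.

Now let $X=\sum_q\alpha_qY_q$, where $\alpha_q\ge0$ and $\sum\alpha_q<\infty$. This is a bounded ortho-martingale difference. Reversing all the signs $\zeta^{q,1}$ shows that $X$ and $X-2\alpha_qY_q$ generate fields with the same law. By the triangle inequality, the event
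\begin{equation}\label{event}
\max_{\sqrt{L_q}\le n\le L_q}|S_n(X)|/b_n\ge c\,\alpha_q
\end{equation}
has probability at least $c$, with $c$ depending only on $d$. So with probability at least $c$, (\ref{event}) occurs for infinitely many $q$.

(a) Since $r_n/b_n\to0$, we may enlarge $\varepsilon_n$ so that $\varepsilon_nb_n\ge r_n$. Take $\alpha_q=2^{-q}$, and take $L_q$ so large that $\varepsilon_n\le4^{-q}$ for $n\ge\sqrt{L_q}$. Then $\limsup|S_n(X)|/(\varepsilon_nb_n)=\infty$ with positive probability. By Lemma \ref{range}, this event is a.s.\ unchanged when finitely many $Y_q$ are removed. The fields generated by the $Y_q$ are independent, so Kolmogorov's zero--one law applies.

(b) Take $L_q=\lceil\exp\exp2^q\rceil$. Let $\alpha_q=2^{-q(d-1)/2}$ for $q\ge q_0$, and $\alpha_q=0$ otherwise. Then
\[
\|X-X^{[L]}\|_2\le\sum_{q:\,L_q>L}\alpha_q\le C\ell(L)^{-(d-1)/2}.
\]
For $n\ge\sqrt{L_q}$ we have $b_n/r_n\ge c2^{q(d-1)/2}$. Thus (\ref{event}) gives $\limsup|S_n(X)|/r_n\ge c$ with positive probability, where $c$ does not depend on $q_0$. For large $q_0$ we have $\|X\|_2<c$, and (\ref{classical}) fails.
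\end{proof}

\section{Functional LIL}

For $\bt\in[0,1]^d$ put
\[
W_{\bn}^Y(\bt)=b_{\bn}^{-1}S_{([n_1t_1],\dots,[n_dt_d])}(Y),
\]
where empty sums are zero. For a set $K$ of functions on $[0,1]^d$, with distances taken in the uniform norm, let
\[
\Delta(W,K)=\max\Big\{\limsup_{\bn\to\infty}\operatorname{dist}(W_{\bn},K),\ \sup_{f\in K}\liminf_{\bn\to\infty}\|W_{\bn}-f\|_\infty\Big\}.
\]
We say that $W$ \emph{clusters at} $K$ if $\Delta(W,K)=0$. The same definition applies along cubes.

Let $\Theta$ be a $d$-linear form on the sequence space $l^2$, with square summable coefficients. Denote by $K_\Theta$ the set of functions
\[
\bt\mapsto\Theta(h_1(t_1),\dots,h_d(t_d)),
\]
where each $h_i:[0,1]\to l^2$ is absolutely continuous, $h_i(0)=0$ and $\int_0^1\|h_i'\|^2\le1$.

\begin{theorem}\label{functional}
Assume Condition A and (\ref{H2}). There is a nonrandom form $\Theta$ with square summable coefficients and $\|\Theta\|=\tau(D)$ such that, almost surely, $(W^X_n)$ clusters at $d^{-d/2}K_\Theta$. Under (\ref{Hphi}), $\Theta$ can be chosen so that, in addition, $(W^X_{\bn})$ clusters at $K_\Theta$ almost surely.
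\end{theorem}

\begin{proof}
We write the proof for rectangles. Take $Y_m$ as in (\ref{trunc}). Apply Proposition \ref{structure} to $Y_m$ with $\varepsilon=2^{-m}$, obtaining $G_m$ and a form $\Theta_m$. By (\ref{multi}) and Theorem \ref{asip}, $W^{G_m}$ clusters at $K_{\Theta_m}$. Proposition \ref{upper} then gives $\Delta(W^{Y_m},K_{\Theta_m})\le C2^{-m}$ a.s. By equality in law, this also holds on the original space. Together with (\ref{approx}) and (\ref{trunc}), it implies
\[
\Delta(W^X,K_{\Theta_m})\to0\ \text{ a.s.},\qquad\text{and we also have}\qquad\|\Theta_m\|\to\tau(D).
\]

Since $\|h_i(t)\|\le1$, the Hausdorff distance between $K_\Theta$ and $K_{\Theta'}$ is at most $\|\Theta-\Theta'\|$. It remains to extract a subsequence of $(\Theta_m)$ converging in this norm. We may first change orthonormal bases, which affects neither $K_{\Theta_m}$ nor $\|\Theta_m\|$.

The sums of the squared coefficients of the $\Theta_m$ are bounded, say by $R^2$. For each $i$, view $\Theta_m$ as a matrix whose rows are indexed by the $i$-th argument. Use its left singular vectors, ordered by decreasing singular value, as the $i$-th basis. The singular values after the $J$-th are at most $RJ^{-1/2}$. So restricting every argument to its first $J$ coordinates changes $\Theta_m$ by at most $dRJ^{-1/2}$ in norm, uniformly in $m$. A subsequence whose coefficients converge therefore converges in norm. Its limit has square summable coefficients by Fatou's lemma.

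For cubes, Strassen's theorem for the joint Brownian motion gives the constraint $\sum_i\int_0^1\|h_i'\|^2\le1$. By multilinearity and the inequality between arithmetic and geometric means, this replaces $K_{\Theta_m}$ by $d^{-d/2}K_{\Theta_m}$. The rest of the proof is unchanged, and under (\ref{Hphi}) the same subsequence serves for both statements.
\end{proof}

\section{Examples}

\begin{example}[Fields of product type]
Take $d$ independent stationary ergodic sequences $(\eta^i_k)_{k\in Z}$. Let $T_i$ shift the $i$-th sequence, and let $\cF_{\bu}=\sigma(\eta^i_k:k\le u_i,\ i\le d)$. The action is ergodic and the filtration is commuting. For regular $X$ satisfying (\ref{H2}), the constant in our theorems is
\[
\tau(D)=\sup\{E(Dg_1\cdots g_d):\ g_i\text{ is a function of }\eta^i,\ \|g_i\|_2\le1\}.
\]
Indeed, both sides are continuous on $L^2$. They agree on finite sums of products of bounded functions by the first part of the proof of Lemma \ref{product}, which uses no martingale property. When the sequences are i.i.d.\ and $X=h(\eta^1_0,\dots,\eta^d_0)$ with a completely degenerate kernel $h$, this is the LIL for $d$-sample $U$-statistics.
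\end{example}

\begin{example}[The extension is needed]
Let $X_{\bu}=\eta^1_{u_1}\eta^2_{u_2}$ with independent symmetric signs, so that $\tau(X)=1$. Restrict the action to the sigma field generated by $(X_{\bu})$. There, $\cJ_i$ contains only even functions of $\eta^i$. Reversing all the signs $\eta^1$ thus fixes $\cJ_1\vee\cJ_2$ and changes $X$ into $-X$. It follows that $E(X|\cJ_1\vee\cJ_2)=0$. The formula of the preceding example is therefore false for general actions, and Proposition \ref{structure} requires a larger space.
\end{example}

\begin{example}[Linear and Volterra fields]
Let the $\xi_{\bu}$ be i.i.d., centered and square integrable. For $X=\sum_{\bv\ge\bz}a_{\bv}\xi_{-\bv}$ we have $\cP_{\bz}X_{\bu}=a_{\bu}\xi_{\bz}$. So Theorem \ref{iid} applies when $\sum|a_{\bv}|<\infty$.

Consider next $X=\sum_{\bv,\bw\ge\bz}a_{\bv,\bw}\xi_{-\bv}\xi_{-\bw}$ with $a_{\bv,\bv}=0$. Then
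\[
\cP_{\bz}X_{\bu}=\sum_{\bv\wedge\bw=\bu}a_{\bv,\bw}\xi_{\bu-\bv}\xi_{\bu-\bw}.
\]
The operator $Y\mapsto Y^{[L]}$ keeps exactly the terms with $\|\bv-\bw\|_\infty\le L$. Hence (\ref{classical}) holds if, for some $\gamma>(d-1)/2$,
\[
\sum_{\bu\ge\bz}\Big(\sum_{\bv\wedge\bw=\bu}a_{\bv,\bw}^2\,\ell(\|\bv-\bw\|_\infty)^{2\gamma}\Big)^{1/2}<\infty .
\]
\end{example}

\section{Appendix}

The first two statements use the notation of Lemma \ref{excess}.

\begin{theorem}[Bercu and Touati, 2008, Theorem 2.1]\label{BT}
For $x,y>0$,
\[
P(|M_m|\ge x,\ V\le y)\le2\exp(-x^2/(2y)).
\]
\end{theorem}

\begin{theorem}[Burkholder--Davis--Gundy; see Burkholder, 1973]\label{BDG}
Let $\Psi$ be convex and increasing, with $\Psi(0)=0$ and $\Psi(2x)\le C\Psi(x)$. Then
\[
E\Psi(M^*)\le C_\Psi E\Psi\Big(\Big(\sum_l(M_l-M_{l-1})^2\Big)^{1/2}\Big).
\]
\end{theorem}

\begin{theorem}[Wiener, Zygmund, Fava; see Krengel, 1985, Chapter 6]\label{ergmax}
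Let $g\ge0$, $I\subset\{1,\dots,d\}$ and $g_{\bn}=(\prod_{i\in I}A_{i,n_i})g$. For $t\ge1$,
\[
P(\sup_ng_n>t)\le Ct^{-1}Eg,\qquad P(\sup_{\bn}g_{\bn}>t)\le Ct^{-1}E\Phi_{d-1}(g).
\]
If $E\Phi_d(g)<\infty$, then $\sup_{\bn}g_{\bn}$ is integrable.
\end{theorem}

\begin{theorem}[Berger, 1990, see also Cuny, 2015; Strassen, 1964]\label{asip}
Let $Z(n)$ be a martingale in $R^m$ with stationary ergodic increments of identity covariance. On an enlarged space there is a standard Brownian motion $\beta$ such that $Z(n)-\beta(n)=o((n\ell(n))^{1/2})$ a.s. Almost surely, the functions $t\mapsto\beta(nt)/(2n\ell(n))^{1/2}$ are relatively compact in $C([0,1],R^m)$. Their limit points are the absolutely continuous $h$ with $h(0)=0$ and $\int_0^1\|h'\|^2\le1$.
\end{theorem}

\begin{thebibliography}{99}\small
\bibitem{AG} Arcones, M. A. and Gin\'e, E. (1995). On the law of the iterated logarithm for canonical $U$-statistics and processes. \emph{Stochastic Process. Appl.} 58.
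\bibitem{Au} Austin, T. (2010). On the norm convergence of non-conventional ergodic averages. \emph{Ergodic Theory Dynam. Systems} 30.
\bibitem{BeT} Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18.
\bibitem{Be} Berger, E. (1990). An almost sure invariance principle for stationary ergodic sequences of Banach space valued random variables. \emph{Probab. Theory Related Fields} 84.
\bibitem{Bu} Burkholder, D. L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} 1.
\bibitem{Cu} Cuny, C. (2015). A compact LIL for martingales in 2-smooth Banach spaces with applications. \emph{Bernoulli} 21.
\bibitem{CV} Cuny, C. and Voln\'y, D. (2013). A quenched invariance principle for stationary processes. \emph{ALEA} 10.
\bibitem{De} Dehling, H. (1989). Complete convergence of triangular arrays and the law of the iterated logarithm for $U$-statistics. \emph{Statist. Probab. Lett.} 7.
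\bibitem{FK} Frieze, A. and Kannan, R. (1999). Quick approximation to matrices and applications. \emph{Combinatorica} 19.
\bibitem{G1} Giraudo, D. (2021). Maximal function associated to the bounded law of the iterated logarithms via orthomartingale approximation. \emph{J. Math. Anal. Appl.} 496.
\bibitem{G2} Giraudo, D. (2022). Bound on the maximal function associated to the law of the iterated logarithms for Bernoulli random fields. \emph{Stochastics} 94.
\bibitem{GLV} Giraudo, D., Lesigne, E. and Voln\'y, D. (2024). What can be the limit in the CLT for a field of martingale differences? Preprint.
\bibitem{Ha} Hannan, E. J. (1973). Central limit theorems for time series regression. \emph{Z. Wahrsch. Verw. Gebiete} 26.
\bibitem{Ho} Host, B. (2009). Ergodic seminorms for commuting transformations and applications. \emph{Studia Math.} 195.
\bibitem{Kr} Krengel, U. (1985). \emph{Ergodic Theorems}. de Gruyter.
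\bibitem{PV} Peligrad, M. and Voln\'y, D. (2020). Quenched invariance principles for orthomartingale-like sequences. \emph{J. Theoret. Probab.} 33. arXiv:1802.09106.
\bibitem{RZ} Reding, L. and Zhang, N. (2021). On the quenched functional central limit theorem for stationary random fields under projective criteria. arXiv:2106.01672.
\bibitem{Sto} Stout, W. F. (1970). The Hartman--Wintner law of the iterated logarithm for martingales. \emph{Ann. Math. Statist.} 41.
\bibitem{Str} Strassen, V. (1964). An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 3.
\bibitem{V1} Voln\'y, D. (2015). A central limit theorem for fields of martingale differences. \emph{C. R. Math. Acad. Sci. Paris} 353.
\bibitem{V2} Voln\'y, D. (2019). On limit theorems for fields of martingale differences. \emph{Stochastic Process. Appl.} 129.
\bibitem{VW} Voln\'y, D. and Wang, Y. (2014). An invariance principle for stationary random fields under Hannan's condition. \emph{Stochastic Process. Appl.} 124.
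\bibitem{Wi} Wichura, M. J. (1973). Some Strassen-type laws of the iterated logarithm for multiparameter stochastic processes with independent increments. \emph{Ann. Probab.} 1.
\bibitem{ZRP} Zhang, N., Reding, L. and Peligrad, M. (2020). On the quenched CLT for stationary random fields under projective criteria. \emph{J. Theoret. Probab.} 33. arXiv:1809.08686.
\end{thebibliography}

\end{document}
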